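\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\begin{center}
{\LARGE Slope determination without lower bounds\\[2mm] and a characterization of Hilbert spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

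\noindent\textbf{Abstract.} In every Banach space, a convex function that is bounded from below is determined up to a constant by its slope. The theory of descent moduli suggests that the geometry of the space plays no role in results of this kind. We show that geometry becomes decisive once the lower bound is removed. In a Banach space of dimension at least three, the slope determines all convex functions whose slope has infimum zero if and only if the space is a Hilbert space. No regularity of the norm is assumed. The positive half of this statement holds in any metric space, for functions whose gradient flows satisfy the evolution variational inequality. If two such functions have the same slope, then their difference is Lipschitz, and its Lipschitz constant equals the rate at which the two flows drift apart. This covers Hadamard spaces and the Wasserstein space, where it shows that the Fisher information determines the Boltzmann entropy.

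\tableofcontents

\section{Introduction}

Boulmezaoud, Cieutat and Daniilidis \cite{BCD} discovered that the scalar function $\|\nabla f\|$ can carry as much information as the vector field $\nabla f$. For smooth convex functions on a Hilbert space that are bounded from below, they proved the implication
\begin{equation}\label{eq:det}
|\nabla f|=|\nabla g|\quad\Longrightarrow\quad f=g+c\ \text{ for some }c\in\R .
\end{equation}
Here $|\nabla f|$ is the metric slope, which reduces to the norm of the gradient for smooth functions. Smoothness was later removed in \cite{PSV}, and the Hilbert structure in \cite{TZ}. For coercive functions, convexity can be traded for a knowledge of the critical values \cite{DS}. Daniilidis, Miclo and Salas \cite{DMS} then showed that even the distance is dispensable: the slope can be replaced by any \emph{descent modulus}, an operator subject to three order-theoretic axioms.

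\smallskip
In all these results one follows a descent to its end and compares the two functions there. For a function that is unbounded from below, such as the entropy on the space of probability measures on $\R^n$, there is no final value to compare. The functions $t\mapsto\pm t$ show that \eqref{eq:det} may then fail. This obstruction disappears if the slope has infimum zero, a condition satisfied by every convex function that is bounded from below and by many that are not. We are led to ask in which spaces
\begin{equation}\label{eq:question}
|\nabla f|=|\nabla g|\quad\text{and}\quad\inf|\nabla f|=0\quad\Longrightarrow\quad f=g+c\ \text{ for some }c\in\R
\end{equation}
holds for all convex functions. One may also ask how far apart $f$ and $g$ can be when the infimum is positive. For $\mathcal C^{1,1}_{\rm loc}$ functions on a Hilbert space, \eqref{eq:question} was proved in \cite{DST}. The history of \eqref{eq:det} suggests that the Hilbert structure should once again be removable. We prove that it is not.

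\begin{itemize}
\item A Banach space of dimension at least three satisfies \eqref{eq:question} for all proper convex lower semicontinuous functions if and only if its norm comes from a scalar product. In every other such space, \eqref{eq:question} fails for two convex Lipschitz functions (Theorem~\ref{thm:hilbert}).
\end{itemize}

The linear structure, on the other hand, can be removed. What is needed is the evolution variational inequality (EVI) of the theory of gradient flows.

\begin{itemize}
\item Let $f$ and $g$ have EVI flows $(S_t)$ and $(R_t)$ on an arbitrary metric space. If $|\nabla f|=|\nabla g|$, then
\begin{equation}\label{eq:formula}
\Lip(f-g)=\lim_{t\to+\infty}\frac{d(S_tx,R_tx)}{t}\le 2\inf|\nabla f|
\end{equation}
for every $x\in\dom f$. In particular, \eqref{eq:question} holds (Theorem~\ref{thm:metric}).
\end{itemize}

Formula \eqref{eq:formula} is proved in Section~\ref{sec:evi}. Section~\ref{sec:constr} gives a method for building distinct convex functions with the same slope. In Section~\ref{sec:rigid} we show that the method applies to every non-Euclidean norm in dimension three.

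\section{Notation and Preliminaries}

All vector spaces are real. Let $(X,d)$ be a metric space and $f:X\to\R\cup\{+\infty\}$. At a point $x$ of $\dom f:=\{f<+\infty\}$, the \emph{slope} and the \emph{global slope} are
\[
|\nabla f|(x):=\limsup_{y\to x}\frac{(f(x)-f(y))_+}{d(x,y)},\qquad
\mathscr G[f](x):=\sup_{y\ne x}\frac{(f(x)-f(y))_+}{d(x,y)} .
\]
The slope is $0$ at isolated points of $X$ lying in $\dom f$, and both quantities are $+\infty$ outside $\dom f$. For a convex lower semicontinuous function on a Banach space one has \cite[Proposition 1.4.4]{AGS}
\begin{equation}\label{eq:convexslope}
|\nabla f|(x)=\mathscr G[f](x)=d(0,\partial f(x)).
\end{equation}
When $\dom f=\dom g$, we write $\Lip(f-g)$ for the least Lipschitz constant of $f-g$ on this set.

\begin{definition}[EVI flow]
Let $f$ be proper and lower semicontinuous. An \emph{EVI flow} of $f$ is a semigroup $(S_t)_{t\ge0}$ of self-maps of $\dom f$, with $S_0=\mathrm{Id}$ and continuous orbits, such that
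\begin{equation}\label{eq:evi}
d^2(S_tx,z)-d^2(x,z)\le 2\int_0^t\big(f(z)-f(S_rx)\big)\,dr\qquad\text{for all }x,z\in\dom f,\ t\ge0 .
\end{equation}
\end{definition}

This is the integral form of the inequality usually denoted by $\mathrm{EVI}_0$. We use the following standard properties of an EVI flow; see \cite[Section 3]{MS}. Here $x\in\dom f$.

\smallskip\noindent
(F1) Each $S_t$ is nonexpansive.

\noindent
(F2) $|\nabla f|=\mathscr G[f]$. The map $t\mapsto|\nabla f|(S_tx)$ is nonincreasing on $[0,+\infty)$ and finite for $t>0$.

\noindent
(F3) $f(x)-f(S_tx)=\int_0^t|\nabla f|^2(S_rx)\,dr$ and $d(x,S_tx)\le\int_0^t|\nabla f|(S_rx)\,dr$.

\smallskip
Every proper convex lower semicontinuous function on a Hadamard space, and in particular on a Hilbert space, has an EVI flow. So does every proper lower semicontinuous functional on the Wasserstein space $(\mathcal P_2(\R^n),W_2)$ that is convex along generalized geodesics. See \cite[Theorems 4.0.4 and 11.2.1]{AGS}.

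\subsection{State-of-the-art}

\subsubsection{Functions bounded from below}

Thibault and Zagrodny \cite{TZ} obtained \eqref{eq:det} for convex functions bounded from below on any Banach space, by working with the global slope. The determination theorem of \cite{DMS} states that a continuous coercive function on a topological space is determined by a finite descent modulus together with its critical values. Daniilidis, Le and Salas \cite{DLS} brought these two results together in complete metric spaces. They replace coercivity by a lower bound and a condition along asymptotically critical sequences. None of these results distinguishes one norm from another.

\subsubsection{Unbounded functions}

Let $f$ be proper, convex and lower semicontinuous on a Hilbert space. Its \emph{Crandall--Pazy direction} $p_f$ is the element of least norm in the closure of the range of $\partial f$. It satisfies $\|p_f\|=\inf|\nabla f|$ and $S_tx/t\to-p_f$ as $t\to+\infty$. Daniilidis, Salas and Tapia-Garc\'ia \cite{DST} proved that $|\nabla f|$ and $p_f$ determine $f$ up to a constant within the class $\mathcal C^{1,1}_{\rm loc}$, and also when $p_f$ is attained. They asked whether these restrictions can be dropped. Their proof for $\mathcal C^{1,1}_{\rm loc}$ functions differentiates the identity $\|\nabla f\|^2=\|\nabla g\|^2$, so it needs both second derivatives and the scalar product.

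It is known from Ohta and Sturm \cite{OS} that gradient flows of convex functions need not be contractive for non-Euclidean norms. This does not decide \eqref{eq:question}, since the theorem of \cite{TZ} holds for those norms as well.

\subsection{Description of the current work}

Section~\ref{sec:evi} starts from an observation of Baillon, reported in \cite[Section 2.1]{DMS}. For smooth functions with equal gradient norms, $f-g$ is constant along the gradient flow of $f+g$. We replace that flow by an alternation of the flows of $f$ and $g$, as in the Trotter formulas of \cite{CM,OP}. We do not need the scheme to converge. We show that it conserves $f-g$ up to an error that is uniform in time, while it drives the slope to its infimum.

In Section~\ref{sec:constr} we view the slope as the refractive index of a medium made of nested convex layers. The links between convexity of the slope and convexity of the function found in \cite{BCD,BDL} are close in spirit. Each light ray that crosses all the layers yields a convex function with the given slope, so a counterexample to \eqref{eq:question} requires two suitable rays. We find them from a linear instability along closed loops on the dual unit sphere.

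In Section~\ref{sec:rigid} we assume that no loop is unstable. Loops with two vertices then force the duality map to be quasiconformal. Loops with three vertices force the Pick cubic form of the unit sphere to vanish, so that the sphere is an ellipsoid.

\section{Determination in metric spaces: the paradigm of EVI flows}\label{sec:evi}

In Subsections~\ref{ss:alt} and~\ref{ss:det}, the functions $f$ and $g$ have EVI flows $(S_t)$ and $(R_t)$ on a metric space $(X,d)$, and $|\nabla f|=|\nabla g|=:\ell$. We set
\[
\ell_*:=\inf\ell,\qquad D:=\{\ell<+\infty\},\qquad h:=f-g\ \text{ on }D .
\]
By (F2), the set $D$ is nonempty and invariant under both flows, and $\ell$ is nonincreasing along both. Since $\ell$ is the global slope of both functions,
\begin{equation}\label{eq:basic}
|h(x)-h(y)|\le(\ell(x)+\ell(y))\,d(x,y)\qquad\text{for all }x,y\in D.
\end{equation}

\subsection{Alternating the two flows}\label{ss:alt}

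\begin{lemma}
For $x,z\in D$ and $t>0$ the following inequalities hold, and so do their analogues for $g$ and $R_t$:
\begin{gather}
d^2(S_tx,z)-d^2(x,z)\le 2t\big(f(z)-f(x)\big)+t^2\ell(x)^2,\label{eq:E1}\\
d^2(S_tx,z)-d^2(x,z)\le 2t\big(f(z)-f(S_tx)\big)-t^2\ell(S_tx)^2,\label{eq:E2}\\
t\,\ell(S_tx)\le d(x,S_tx)\le t\,\ell(x),\label{eq:E3}\\
d^2(S_tx,S_tz)+t^2\ell(S_tx)^2\le d^2(x,z)+t^2\ell(z)^2.\label{eq:E4}
\end{gather}
\end{lemma}

\begin{proof}
By (F2) and (F3), for $0\le r\le t$ we have
\[
f(S_rx)\ge f(x)-r\ell(x)^2\quad\text{and}\quad f(S_rx)\ge f(S_tx)+(t-r)\ell(S_tx)^2 .
\]
Inserting these bounds in \eqref{eq:evi} gives \eqref{eq:E1} and \eqref{eq:E2}. For \eqref{eq:E3}, take $z=S_tx$ in \eqref{eq:E2} and $z=x$ in \eqref{eq:E1}. For \eqref{eq:E4}, write \eqref{eq:E1} with $(z,S_tx)$ in place of $(x,z)$ and add \eqref{eq:E2}.
\end{proof}

\begin{proposition}[Relaxation and conservation]\label{prop:alt}
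Let $t>0$, $W:=R_tS_t$ and $x\in D$. Then:

\smallskip\noindent
{\rm (a).} $\ell(W^nx)\to\ell_*$, $\ell(S_{nt}x)\to\ell_*$ and $\ell(R_{nt}x)\to\ell_*$ as $n\to\infty$.

\smallskip\noindent
{\rm (b).} $|h(W^nx)-h(x)|\le5t\,\ell(x)^2$ for every $n\ge0$.
\end{proposition}

\begin{proof}
(a). Take any sequence of maps $V_k\in\{S_t,R_t\}$ and any $z_0\in D$. Put $x_0=x$, $x_{k+1}=V_kx_k$ and $z_{k+1}=V_kz_k$. Sum \eqref{eq:E4} over $k<n$ and use that $\ell$ is nonincreasing along both sequences. This gives
\[
nt^2\big(\ell(x_n)^2-\ell(z_0)^2\big)\le d^2(x,z_0).
\]
Hence $\lim\ell(x_n)\le\ell(z_0)$, and $z_0$ is arbitrary.

\smallskip
(b). Put $y=S_tx$ and $w=R_ty$. By \eqref{eq:E1} for $f$ and \eqref{eq:E2} for $g$,
\begin{align*}
d^2(y,w)-d^2(x,w)&\le2t\big(f(w)-f(x)\big)+t^2\ell(x)^2,\\
d^2(w,x)-d^2(y,x)&\le2t\big(g(x)-g(w)\big)-t^2\ell(w)^2 .
\end{align*}
By \eqref{eq:E3}, the sum of the left-hand sides is at least $t^2(\ell(w)^2-\ell(x)^2)$. Therefore
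\[
h(Wx)-h(x)\ge-t\big(\ell(x)^2-\ell(Wx)^2\big).
\]
The right-hand side telescopes under iteration, so $h(W^nx)\ge h(x)-t\ell(x)^2$.

Now exchange the roles of $f$ and $g$ and start from $S_tx$. Since $(S_tR_t)^nS_t=S_tW^n$, we obtain
\[
h(S_tW^nx)\le h(S_tx)+t\ell(x)^2 .
\]
By \eqref{eq:basic} and \eqref{eq:E3}, we have $|h(S_tz)-h(z)|\le2t\ell(z)^2$ for $z\in D$. Applying this to $z=x$ and to $z=W^nx$ gives $h(W^nx)\le h(x)+5t\ell(x)^2$.
\end{proof}

Consequently, a Lipschitz estimate that holds where the slope is almost minimal holds everywhere.

\begin{corollary}\label{cor:transfer}
Let $\gamma:[\ell_*,+\infty)\to\R_+$ be continuous. Assume that
\[
|h(x)-h(y)|\le\gamma\big(\max\{\ell(x),\ell(y)\}\big)\,d(x,y)\qquad\text{for all }x,y\in D.
\]Then $h$ is $\gamma(\ell_*)$-Lipschitz on $D$.
\end{corollary}

\begin{proof}
Apply the hypothesis to $W^nx$ and $W^ny$, whose distance is at most $d(x,y)$. As $n\to\infty$, Proposition~\ref{prop:alt} gives
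\[
|h(x)-h(y)|\le\gamma(\ell_*)\,d(x,y)+5t\big(\ell(x)^2+\ell(y)^2\big).
\]
Let $t\to0$.
\end{proof}

\subsection{The determination theorem}\label{ss:det}

We need one more inequality, which compares the two flows.

\begin{lemma}
For $x,y\in D$ and $t\ge0$,
\begin{equation}\label{eq:two}
d^2(R_tx,S_ty)\le d^2(x,y)+2\int_0^t\big(h(R_rx)-h(S_ry)\big)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau>0$. Use \eqref{eq:E1} for $f$ at the pair $(y,x)$ and for $g$ at the pair $(x,S_\tau y)$. By (F2) and \eqref{eq:E3} we also have $g(S_\tau y)\le g(y)+\tau\ell(y)^2$. Together these give
\[
d^2(R_\tau x,S_\tau y)-d^2(x,y)\le2\tau\big(h(x)-h(y)\big)+3\tau^2\big(\ell(x)^2+\ell(y)^2\big).
\]
Take $\tau=t/n$, sum along the two orbits and let $n\to\infty$. The Riemann sums converge, because the integrand in \eqref{eq:two} is Lipschitz by \eqref{eq:basic} and \eqref{eq:E3}.
\end{proof}

\begin{theorem}[Determination without lower bounds]\label{thm:metric}
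Let $f$ and $g$ have EVI flows $(S_t)$ and $(R_t)$ on a metric space $(X,d)$, and assume that $|\nabla f|=|\nabla g|$. Then $\dom f=\dom g$, and for every $o\in\dom f$,
\[
\Lip(f-g)=\lim_{t\to+\infty}\frac{d(S_to,R_to)}{t}\le2\inf|\nabla f| .
\]
In particular, if $\inf|\nabla f|=0$, then $f=g+c$ for some $c\in\R$.
\end{theorem}

\begin{proof}
By \eqref{eq:basic} and Corollary~\ref{cor:transfer}, the Lipschitz constant $\Lambda$ of $h$ on $D$ is at most $2\ell_*$. Extend $h$ by continuity to $\overline D$. If $x\in\dom f$, then $D\ni S_tx\to x$ and $f(S_tx)\to f(x)$ as $t\downarrow0$. Lower semicontinuity of $g$ gives $g(x)\le f(x)-h(x)$. Symmetrically, $f\le g+h$ on $\dom g$. Thus the domains coincide, $f-g=h$ on them, and $\Lip(f-g)=\Lambda$.

By (F1) we may assume that $o\in D$. Put $\phi(t):=d(S_to,R_to)$. By \eqref{eq:two} we have $\phi(t)^2\le2\Lambda\int_0^t\phi$, whence $\phi(t)\le\Lambda t$. It remains to show that $\liminf\phi(t)/t\ge\Lambda$. We may assume that $\Lambda>0$, so that $\ell_*>0$.

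Proposition~\ref{prop:alt}(a), (F3) and \eqref{eq:E3} give $f(S_To)/T\to-\ell_*^2$ and $d(o,S_To)/T\to\ell_*$ as $T\to+\infty$. The same holds for $g$ and $R_T$. Since $h$ is Lipschitz, the numbers
\[
\alpha:=\liminf_{T\to+\infty}\frac{-h(S_To)}{T},\qquad\beta:=\liminf_{T\to+\infty}\frac{h(R_To)}{T}
\]
are finite. Set $\theta(s):=s^2-\ell_*^2+s\sqrt{s^2-\ell_*^2}$ for $s\ge\ell_*$. We claim that, for $x\in D$ and $t>0$,
\begin{equation}\label{eq:rates}
h(x)-h(S_tx)\le t\big(\alpha+\theta(\ell(x))\big),\qquad h(R_tx)-h(x)\le t\big(\beta+\theta(\ell(x))\big).
\end{equation}

By symmetry it is enough to prove the first inequality. Choose $T_j\to+\infty$ along which the lower limit $\alpha$ is attained, and put $z_j=S_{T_j}o$. Then $g(z_j)/T_j\to\alpha-\ell_*^2$. Fix $\tau>0$ and put $m=S_tx$, $w=R_\tau m$. Two applications of \eqref{eq:E1} give, as $j\to\infty$,
\[
-2\,d(x,w)\,d(x,z_j)\le d^2(w,z_j)-d^2(x,z_j)\le2tf(z_j)+2\tau g(z_j)+O(1).
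\]
Dividing by $T_j$ and passing to the limit, we get $\ell_*d(x,w)\ge t\ell_*^2+\tau(\ell_*^2-\alpha)$. Hence
\[
d^2(x,w)\ge2t\ell_*d(x,w)-t^2\ell_*^2\ge t^2\ell_*^2+2t\tau(\ell_*^2-\alpha).
\]
On the other hand, \eqref{eq:E1} for $g$ and \eqref{eq:E3} give
\[
d^2(x,w)\le t^2\ell(x)^2+2\tau\big(g(x)-g(m)\big)+\tau^2\ell(x)^2 .
\]
Comparing the two bounds and optimizing in $\tau$, we obtain
\[
g(x)-g(m)\ge t(\ell_*^2-\alpha)-t\,\ell(x)\sqrt{\ell(x)^2-\ell_*^2}.
\]
Since $f(x)-f(m)\le t\ell(x)^2$, the claim follows.

Now let $x,y\in D$ and $s=\max\{\ell(x),\ell(y)\}$. Inserting \eqref{eq:rates} in \eqref{eq:two} gives
\[
0\le d^2(x,y)-2t\big(h(y)-h(x)\big)+t^2\big(\alpha+\beta+2\theta(s)\big)\qquad\text{for all }t\ge0 .
\]
Taking $x=y$ with $\ell(x)$ close to $\ell_*$ shows that $\alpha+\beta\ge0$. For general $x,y$ it follows that
\[
h(y)-h(x)\le\sqrt{\alpha+\beta+2\theta(s)}\;d(x,y).
\]
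Corollary~\ref{cor:transfer} now yields
\[
\Lambda^2\le\alpha+\beta\le\liminf_{T\to+\infty}\frac{h(R_To)-h(S_To)}{T}\le\Lambda\liminf_{T\to+\infty}\frac{\phi(T)}{T},
\]
which completes the proof.
\end{proof}

\subsection{Examples}

\begin{example}[The Fisher information determines the entropy]
On $\mathcal P_2(\R^n)$, let $\mathrm{Ent}(\varrho\,dx)=\int\varrho\log\varrho\,dx$, with the value $+\infty$ at measures that have no density. This functional is lower semicontinuous and convex along generalized geodesics. Its squared slope is the Fisher information $I(\varrho\,dx)=4\int|\nabla\sqrt\varrho|^2dx$; see \cite[Chapters 9 and 10]{AGS}. Along Gaussian measures with covariance $\sigma^2\mathrm{Id}$ and $\sigma\to+\infty$, the entropy tends to $-\infty$, so the results for functions bounded from below do not apply. However, $I=n/\sigma^2\to0$. By Theorem~\ref{thm:metric}, every proper lower semicontinuous functional that is convex along generalized geodesics and has slope $\sqrt I$ is of the form $\mathrm{Ent}+c$.\hfill$\Diamond$
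\end{example}

\begin{example}[Hadamard spaces]
Let $f,g$ be proper convex lower semicontinuous functions on a Hadamard space. Assume that they have the same slope and that its infimum $\ell_*$ is positive. We saw above that the orbits of $S_1$ escape at rate $\ell_*$. By the ray approximation theorem of Karlsson and Margulis \cite{KM}, there is a unit speed geodesic ray $\gamma_f$ with $d(S_nx,\gamma_f(\ell_*n))=o(n)$. There is a similar ray $\gamma_g$ for $g$. Theorem~\ref{thm:metric} and \cite[Proposition II.9.8]{BH} give
\[
\Lip(f-g)=2\ell_*\sin\tfrac12\angle\big(\gamma_f(\infty),\gamma_g(\infty)\big),
\]
where $\angle$ is the angular metric on the boundary at infinity. So a convex function is determined up to a constant by its slope and by one point at infinity. In a Hilbert space the formula reads $\Lip(f-g)=\|p_f-p_g\|$, which contains the implication asked for in \cite{DST}.\hfill$\Diamond$
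\end{example}

\section{Constructing convex functions with the same slope}\label{sec:constr}

In this section $E$ is a three-dimensional normed space and $\Sp$ is the unit sphere of $E^*$. A vector $\xi\in E$ \emph{norms} $A\in\Sp$ if $\|\xi\|=A(\xi)=1$. We say that $E$ is \emph{determining} if \eqref{eq:question} holds for all convex Lipschitz functions on $E$.

\subsection{Layered slopes}

In the next lemma, \eqref{eq:snell} is Snell's law for a medium with index $\ell_k$ in the layer $K_k\setminus K_{k+1}$.

\begin{lemma}\label{lem:layer}
Let $E=K_0\supset K_1\supset\cdots$ be closed convex sets and let $\ell_k\downarrow0$. Assume that $x_k\in K_k$ and $p_k\in E^*$ satisfy, for all $k\ge0$,
\begin{equation}\label{eq:snell}
\|p_k\|=\ell_k,\qquad p_k(x_{k+1}-x_k)=\ell_k\|x_{k+1}-x_k\|,\qquad(p_k-p_{k+1})(\,\cdot-x_{k+1})\ge0\ \text{ on }K_{k+1}.
\end{equation}
Then there is a convex Lipschitz function $f$ on $E$ such that $-p_0\in\partial f(x_0)$ and
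\[
|\nabla f|(x)=\inf\{\ell_k:\ x\in K_k\}\qquad\text{for all }x\in E .
\]
\end{lemma}

\begin{proof}
Call a sequence $z=(z_k)_{k\ge0}$ a \emph{chain} if $z_k\in K_k$ for all $k$ and $z_k=x_k$ for all large $k$. Put
\[
J(z):=\sum_{k\ge0}\ell_k\big(\|z_{k+1}-z_k\|-\|x_{k+1}-x_k\|\big),\qquad f(x):=\inf\{J(z):\ z\text{ is a chain},\ z_0=x\}.
\]
By \eqref{eq:snell} and summation by parts,
\[
J(z)\ge\sum_{k\ge0}p_k\big((z_{k+1}-x_{k+1})-(z_k-x_k)\big)\ge-p_0(z_0-x_0).
\]
Thus $f$ is finite, $f(x_0)=0$ and $-p_0\in\partial f(x_0)$. The chains form a convex set on which $J$ is convex, so $f$ is convex.

Let $z$ be a chain and $x\in K_k$. Replacing each of $z_0,\dots,z_k$ by $x$ gives another chain. Since $\sum_{j\le k}\ell_j\|z_{j+1}-z_j\|\ge\ell_k\|z_{k+1}-z_0\|$, we obtain
\begin{equation}\label{eq:chain}
f(x)\le J(z)+\ell_k\big(\|z_{k+1}-x\|-\|z_{k+1}-z_0\|\big).
\end{equation}
It follows that $f(x)-f(x')\le\ell_k\|x-x'\|$ for all $x'\in E$. So $f$ is $\ell_0$-Lipschitz and $|\nabla f|\le\ell_k$ on $K_k$.

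Now let $x'\notin K_{k+1}$, and take a chain with $z_0=x'$ and $J(z)\le f(x')+\eps$. With $x=z_{k+1}$, inequality \eqref{eq:chain} gives $f(x')-f(x)\ge\ell_k\|x-x'\|-\eps$. Here $\|x-x'\|\ge d(x',K_{k+1})>0$. Letting $\eps\to0$ and using \eqref{eq:convexslope}, we get $|\nabla f|(x')\ge\ell_k$.
\end{proof}

To send two rays through the same layers, it suffices to control their directions.

\begin{proposition}[Two rays]\label{prop:rays}
Let $(A_k)_{k\ge0}$ and $(B_k)_{k\ge0}$ be sequences in $\Sp$ with $A_0\ne B_0$, normed by $(\xi_k)$ and $(\eta_k)$ respectively. Let $r_k\in(0,1)$ satisfy $\prod_kr_k=0$. Put $a_k=A_k-r_kA_{k+1}$ and $b_k=B_k-r_kB_{k+1}$. Assume that
\begin{itemize}
\item[\rm(i).] $a_k$ and $b_k$ are positive at $\xi_j$ and $\eta_j$, for all $j,k$; and
\item[\rm(ii).] for each $k$, either $b_k$ is a multiple of $a_k$, or $a_k(\xi_k)\,b_k(\eta_k)<a_k(\eta_k)\,b_k(\xi_k)$.
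\end{itemize}
Then $E$ is not determining.
\end{proposition}

\begin{proof}
Choose $x_0,y_0\in E$ with $(A_0-B_0)(x_0-y_0)>0$. Define $x_{k+1}=x_k+t_k\xi_k$ and $y_{k+1}=y_k+s_k\eta_k$, where $t_k,s_k\ge0$ are chosen so that
\begin{equation}\label{eq:cross}
a_k(x_{k+1}-y_{k+1})\le0\le b_k(x_{k+1}-y_{k+1}).
\end{equation}
Such a choice exists. In the first case of (ii), positivity of $a_k(\xi_k)$ and $a_k(\eta_k)$ allows us to make both terms vanish. In the second case, fix the ratio $s_k/t_k$ strictly between $a_k(\xi_k)/a_k(\eta_k)$ and $b_k(\xi_k)/b_k(\eta_k)$, and take $t_k$ large.

For $k\ge1$, let $K_k$ be the closed convex hull of $\{x_j,y_j:j\ge k\}$. By (i), the functionals $a_k$ and $b_k$ are nondecreasing along both sequences. By \eqref{eq:cross}, the minimum of $a_k$ on $K_{k+1}$ is therefore attained at $x_{k+1}$, and that of $b_k$ at $y_{k+1}$.

Put $\ell_0=1$ and $\ell_{k+1}=r_k\ell_k$. Then both $(x_k,\ell_kA_k)$ and $(y_k,\ell_kB_k)$ satisfy \eqref{eq:snell}. Lemma~\ref{lem:layer} provides convex Lipschitz functions $f,g$ with the same slope, whose infimum is $0$. They satisfy $-A_0\in\partial f(x_0)$ and $-B_0\in\partial g(y_0)$. If $f-g$ were constant, monotonicity of $\partial f$ would give $(A_0-B_0)(x_0-y_0)\le0$, contrary to our choice.
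\end{proof}

\subsection{Loops on the dual sphere}

A point $A\in\Sp$ is \emph{regular} if the dual norm is differentiable at $A$. It is then normed by a unique vector $\xi_A$, and its tangent plane is
\[
T_A:=\{\pi\in E^*:\ \pi(\xi_A)=0\}.
\]
The point $A$ is \emph{elliptic} if the dual norm is $\mathcal C^1$ near $A$, its gradient $\xi$ is differentiable at $A$, and
\[
(\pi,\pi')_A:=\pi'\big(D\xi(A)\pi\big)
\]
is a scalar product on $T_A$. We write $|\cdot|_A$ for the associated norms on $T_A$ and on its dual.

\begin{definition}[Loop]
A \emph{loop} consists of regular points $A_0,A_1,\dots,A_n=A_0$ and ratios $r_0,\dots,r_{n-1}\in(0,1)$ such that the functionals $a_k:=A_k-r_kA_{k+1}$ satisfy $a_k(\xi_{A_j})>0$ for all $j,k$. We denote by $L_k:T_{A_{k+1}}\to T_{A_k}$ the projection parallel to $a_k$, which is an isomorphism. We set
\[
L:=L_0L_1\cdots L_{n-1},\qquad\rho:=r_0r_1\cdots r_{n-1}.
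\]
\end{definition}

\begin{proposition}[Stability of loops]\label{prop:loops}
If $E$ is determining, then every loop has the following properties.

\smallskip\noindent
{\rm (a).} The spectral radius of $\rho L$ is at most $1$.

\smallskip\noindent
{\rm (b).} Let $0=k_0<\dots<k_m=n$ be indices at which the points of the loop are elliptic, and put $M_i:=L_{k_i}\cdots L_{k_{i+1}-1}$. Then $\rho\prod_{i<m}\|M_i\|\le1$, where the operator norms are taken with respect to the norms $|\cdot|_A$.
\end{proposition}

\begin{proof}
We first define refraction maps. The function $\sigma\mapsto\|A_k-\sigma a_k\|$ has value $r_k$ and derivative $-a_k(\xi_{A_{k+1}})<0$ at $\sigma=1$. Recall that a convex function is strictly differentiable wherever it is differentiable. So for $B\in\Sp$ near $A_k$ there is a unique $\sigma$ near $1$ with $\|B-\sigma a_k\|=r_k$, and it depends continuously on $B$. Put
\[
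\Phi_k(B):=(B-\sigma a_k)/r_k\in\Sp .
\]
Then $B-r_k\Phi_k(B)$ is a positive multiple of $a_k$. Moreover, as $\pi\to0$ in $T_{A_k}$,
\begin{equation}\label{eq:Phi}
\Phi_k\big(A_k+\pi+o(\|\pi\|)\big)=A_{k+1}+(r_kL_k)^{-1}\pi+o(\|\pi\|).
\end{equation}
We shall also use that any vector norming $B$ tends to $\xi_{A_k}$ as $B\to A_k$.

\smallskip
(a). Fix a volume form $\nu$ on $E^*$ and equip each $T_A$ with the area form $\nu(A,\cdot,\cdot)$. The form $\nu(a_k,\cdot,\cdot)$ is preserved by $L_k$, and on $T_A$ it equals $a_k(\xi_A)\,\nu(A,\cdot,\cdot)$. Hence
\[
\det L_k=\frac{a_k(\xi_{A_{k+1}})}{a_k(\xi_{A_k})}\in(0,1],
\]
because the numerator is at most $1-r_k$ and the denominator is at least $1-r_k$.

Suppose that (a) fails. As $0<\det L\le1$, the operator $(\rho L)^{-1}$ has real eigenvalues $\lambda,\mu$ with $|\lambda|<1<|\mu|$. Use the corresponding eigenvectors to define coordinates $(s,w)$ on $\Sp$ centered at $A_0$. By \eqref{eq:Phi}, the continuous map $\Phi=\Phi_{n-1}\circ\dots\circ\Phi_0$ satisfies
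\[
\Phi(s,w)=(\lambda s,\mu w)+o(|s|+|w|).
\]
Let $Q=[-\eps,\eps]^2$ with $\eps$ small. Then $\Phi(Q)\subset\{|s|\le\eps\}$, and $\Phi$ sends the two edges $w=\pm\eps$ into different components of $\{|w|>\eps\}$. So the image of any path in $Q$ joining these edges has a subpath in $Q$ joining them.

Start with the side $s=\eps$ and iterate. We obtain a decreasing sequence of compact subintervals of this side, whose intersection contains a point $B_0\neq A_0$ with all its iterates in $Q$. Extend the loop periodically and put $B_{k+1}=\Phi_k(B_k)$. For small $\eps$, Proposition~\ref{prop:rays} applies, with the first case of (ii) at every step. This is a contradiction.

\smallskip
(b). We first describe steps that turn a tangent vector at an elliptic point $A$. Let $\pi,\pi'\in T_A$ satisfy $(\pi,\pi'-\pi)_A>0$. Choose $r\in(0,1)$ with $(\pi,r\pi'-\pi)_A>0$. Consider points of $\Sp$ of the form
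\[
B=A+\eps\pi+o(\eps),\qquad B'=A+\eps\pi'+o(\eps).
\]
Put $a=A-rA$, $b=B-rB'$, $\xi=\xi_A$ and $\eta=\xi_B$. Then
\begin{align*}
a(\eta)b(\xi)-a(\xi)b(\eta)&=a(\eta-\xi)\,(b-a)(\xi)-a(\xi)\,(b-a)(\eta-\xi)\\
&=\eps^2(1-r)\,(\pi,r\pi'-\pi)_A+o(\eps^2).
\end{align*}
So for small $\eps$, the step from $(A,B)$ to $(A,B')$ falls under the second case of Proposition~\ref{prop:rays}(ii).

Finitely many such steps lead from any $\pi\ne0$ to any $\pi'$ with $|\pi'|_A>|\pi|_A$. Indeed, let $\lambda>1$ be the ratio of the two lengths and $\vartheta$ the angle between the two vectors. Use $N$ steps, each rotating by $\vartheta/N$ and dilating by $\lambda^{1/N}$. They are allowed when $\lambda^{1/N}\cos(\vartheta/N)>1$, which holds for large $N$.

Suppose now that (b) fails. Put $\rho_i=r_{k_i}\cdots r_{k_{i+1}-1}$, and choose a nonzero $\pi_i\in T_{A_{k_i}}$ in a direction most contracted by $(\rho_iM_i)^{-1}$. Since $\prod_i\rho_i\|M_i\|>1$, the lengths of these vectors can be chosen so that
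\[
\big|(\rho_iM_i)^{-1}\pi_i\big|_{A_{k_{i+1}}}<|\pi_{i+1}|_{A_{k_{i+1}}}\qquad(0\le i<m,\quad\pi_m:=\pi_0).
\]
For a tangent vector $\pi$ at $A$, let $A[\pi]$ be the radial projection of $A+\eps\pi$ on $\Sp$. Start from $A_{k_i}[\pi_i]$ and apply the maps $\Phi_k$ for $k_i\le k<k_{i+1}$. By \eqref{eq:Phi}, we arrive at
\[
A_{k_{i+1}}+\eps(\rho_iM_i)^{-1}\pi_i+o(\eps).
\]
Then insert turning steps at $A_{k_{i+1}}$, ending exactly at $A_{k_{i+1}}[\pi_{i+1}]$. Doing this for $i=0,\dots,m-1$ returns to the starting point. The number of steps and their ratios do not depend on $\eps$.

Repeating this cycle gives periodic sequences that satisfy condition (ii) of Proposition~\ref{prop:rays} for small $\eps$. Each $A_k$ is a positive combination of $a_0,\dots,a_{n-1}$, so the inserted functionals $(1-r)A_{k_i}$ are also positive at every $\xi_{A_j}$. Hence (i) holds for small $\eps$, by continuity. Again $E$ is not determining, a contradiction.
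\end{proof}

\section{Characterization of Hilbert spaces}\label{sec:rigid}

In Subsections~\ref{ss:two} and~\ref{ss:three}, $E$ is a three-dimensional determining space. We shall prove that $E$ is Euclidean. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the standard norm and scalar product of $\R^2$, and we use three classical results.

\smallskip\noindent
(C1) A continuous planar map $F\in W^{1,2}_{\rm loc}$ is \emph{$K$-quasiregular} if $\|DF\|^2\le K\det DF$ a.e. A locally bounded sequence of such maps on a disc has a subsequence converging locally uniformly to a $K$-quasiregular map. A nonconstant quasiregular map on a disc has $\det DF>0$ a.e. See \cite[Chapters 3 and 5]{AIM}.

\smallskip\noindent
(C2) The gradient of a convex $\mathcal C^1$ function $\chi$ is a.e.\ differentiable, with symmetric derivative \cite[Chapter 13]{RW}. The Monge--Amp\`ere measure of $\chi$ assigns to a Borel set $V$ the area of $\nabla\chi(V)$. It has density $\det D^2\chi$ when $\chi$ is smooth, and it is weakly continuous under locally uniform convergence \cite[Chapter 2]{Fig}.

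\smallskip\noindent
(C3) (Maschke--Pick--Berwald; see \cite{NS}.) Let $\varphi$ be a $\mathcal C^\infty$ function on a disc, with positive definite Hessian. Assume that at each point the cubic form $D^3\varphi(v,v,v)$ is divisible by $D^2\varphi(v,v)$. Then the graph of $\varphi$ lies in a nondegenerate quadric.

\smallskip
The next lemma is a special case of the theory of $\delta$-monotone maps; see Kovalev \cite{Kov}.

\begin{lemma}\label{lem:qr}
Let $\chi$ be convex on a disc and let $K\ge1$. Assume that for all points of differentiability $u,u'$,
\begin{equation}\label{eq:dmon}
|u-u'|\,|\nabla\chi(u)-\nabla\chi(u')|\le K\langle u-u',\nabla\chi(u)-\nabla\chi(u')\rangle .
\end{equation}
Then $\chi\in\mathcal C^1\cap W^{2,2}_{\rm loc}$. If $\chi$ is not affine, then almost everywhere $D^2\chi$ is positive definite and the ratio of its eigenvalues is at most $4K^2$.
\end{lemma}

\begin{proof}
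For fixed $u-u'$, condition \eqref{eq:dmon} confines the increment of the gradient to a closed convex cone. It therefore passes to mollifications of $\chi$, whose Hessians $H$ satisfy $|v|\,|Hv|\le K\langle v,Hv\rangle$. Let $\lambda_1\le\lambda_2$ be the eigenvalues of $H$. Taking $v=(1,\frac1{2K})$ in an orthonormal eigenbasis gives $\lambda_2\le4K^2\lambda_1$. So the gradients of the mollifications are $4K^2$-quasiregular. By (C1), $\nabla\chi$ agrees a.e.\ with a $4K^2$-quasiregular map, and all the assertions follow.
\end{proof}

\subsection{Loops with two vertices}\label{ss:two}

Fix an extreme point $P$ of the unit ball of $E^*$. Choose linear coordinates $E^*=\R^2\times\R$ in which $P=(0,1)$ and $\R^2\times\{1\}$ supports the ball, and use the dual coordinates on $E$. A small neighborhood $U$ of $P$ in $\Sp$ consists of the points
\[
A=(u_A,\,1-\psi(u_A)),
\]
where $u_A$ ranges over an open disc centered at $0$. The function $\psi\ge0$ is convex and Lipschitz, and $\psi(0)=0$. We may assume that $\diam U\le\frac1{16}$. For regular $A\in U$, put $y_A:=\nabla\psi(u_A)$ and $c_A:=\|(y_A,1)\|$. Then
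\[
\xi_A=(y_A,1)/c_A,\qquad T_A=\{(v,-\langle y_A,v\rangle):\ v\in\R^2\}.
\]
We identify $T_A$ with $\R^2$ through the coordinate $v$. The constants below may depend on $U$.

For distinct regular points $A,B\in U$, put $\delta_1:=1-B(\xi_A)$ and $\delta_2:=1-A(\xi_B)$. Both numbers lie in $[0,\|A-B\|]$. We define
\[
\delta:=\delta_1+\delta_2,\qquad w:=B-(1-\delta_1)A\in T_A,\qquad\zeta(\pi):=\pi(\xi_B)\quad(\pi\in T_A).
\]
Write $\Delta u=u_B-u_A$ and $\Delta y=y_B-y_A$. Then $c_A\delta_1+c_B\delta_2=\langle\Delta u,\Delta y\rangle$ and $\zeta(v)=\langle v,\Delta y\rangle/c_B$. Also $\|w\|\ge\delta_1$, so that $\frac12\|A-B\|\le\|w\|\le2\|A-B\|$. Hence, up to multiplicative constants,
\begin{equation}\label{eq:compare}
\|w\|\asymp\|A-B\|\asymp|\Delta u|,\qquad\|\zeta\|\asymp|\Delta y|,\qquad\delta\asymp\langle\Delta u,\Delta y\rangle .
\end{equation}
Let $w\otimes\zeta$ denote the operator $\pi\mapsto\zeta(\pi)w$ on $T_A$. Extremality of $P$ has the following consequence.

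\smallskip\noindent
(N) \emph{For every regular $A\in U$ and every nonzero $\pi\in T_A$, there is a regular $B\in U$ with $\zeta(\pi)\ne0$ and $w\notin\R\pi$.}

\smallskip
Indeed, otherwise $\pi(\xi_B)=0$ for all regular $B\in U$ outside the plane $\spn(A,\pi)$. The derivative of the dual norm in the direction $\pi$ would then vanish a.e.\ near $P$. So $\Sp$ would contain a segment centered at $P$, which is impossible.

\begin{lemma}\label{lem:twoloop}
Let $\delta<\eps<1$. The points $A,B,A$, with both ratios equal to $r=1-\eps$, form a loop. For this loop,
\[
L=\mathrm{Id}-\kappa\,w\otimes\zeta,\qquad\text{where}\quad\frac1{4\eps}\le\kappa\le\frac2\eps\quad\text{and}\quad0\le\zeta(w)\le\delta .
\]
\end{lemma}

\begin{proof}
We have $a_0=A-rB$ and $a_1=B-rA$. Thus
\[
a_0(\xi_A)=\eps+r\delta_1,\quad a_0(\xi_B)=\eps-\delta_2,\quad a_1(\xi_B)=\eps+r\delta_2,\quad a_1(\xi_A)=\eps-\delta_1 ,
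\]
and these four numbers are positive. For $\pi\in T_A$,
\[
L\pi=\pi-\frac{\zeta(\pi)}{a_1(\xi_B)}\Big[a_1-\frac{a_1(\xi_A)}{a_0(\xi_A)}\,a_0\Big].
\]
The bracket lies in $\spn(A,B)\cap T_A=\R w$, and its coefficient of $B$ is $(1-r^2)/a_0(\xi_A)$. This gives the formula, with
\[
\kappa=\frac{\eps(1+r)}{(\eps+r\delta_1)(\eps+r\delta_2)} .
\]
Finally, $\zeta(w)=1-(1-\delta_1)(1-\delta_2)$.
\end{proof}

\begin{lemma}\label{lem:W22}
The function $\psi$ belongs to $\mathcal C^1\cap W^{2,2}_{\rm loc}$. Every extreme point of the dual ball that lies in $U$ is a limit of elliptic points.
\end{lemma}

\begin{proof}
Call a step from $A$ to $B$ with ratio $r$ \emph{safe} if $A,B\in U$ are regular and $1-r\ge4\|A-B\|$. In that case, for every regular $A'\in U$,
\[
(A-rB)(\xi_{A'})\ge-\|A-B\|+\tfrac{15}{16}(1-r)\ge\tfrac12(1-r).
\]
So any closed sequence of safe steps is a loop, which we also call safe.

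\smallskip
\emph{Step 1: the operators $\rho L$ of safe loops are uniformly bounded.} We use the classical trace argument for irreducible matrix semigroups. Fix a regular $O\in U$. Let $\Sigma$ be the semigroup of the operators $\rho L$ of safe loops based at $O$. Its linear span $\mathcal A$ is an algebra. It contains $\mathrm{Id}$, which comes from the loop $O,O$. By Lemma~\ref{lem:twoloop} with $\eps=\frac12$, it also contains $w\otimes\zeta$ for every pair $(O,B)$.

By (N), $\mathcal A$ has no invariant line in the plane $T_O$. Taking annihilators, it has none in the dual plane either. Starting from one nonzero operator $w\otimes\zeta$ and multiplying on both sides by elements of $\mathcal A$, we thus obtain all operators of rank one. Hence $\Sigma$ contains a basis $Z_1,\dots,Z_4$ of the space of all operators on $T_O$. By Proposition~\ref{prop:loops}(a), we have $|\mathrm{tr}(ZZ_i)|\le2$ for all $Z\in\Sigma$ and all $i$. So $\Sigma$ is bounded.

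Every step in $U$ with ratio $\frac12$ is safe, and its projection and the inverse have norm at most $7$. Adding such steps from and to $O$ extends the bound to safe loops based anywhere in $U$.

\smallskip
\emph{Step 2: regularity.} Let $A\ne B$ be regular points of $U$, and put $\eps=4\|A-B\|\le\frac14$. Then $\delta\le\eps/2$, and the loop of Lemma~\ref{lem:twoloop} is safe. Put $\vartheta=\eps+2\delta/\eps$ and run through this loop $m=\lceil1/\vartheta\rceil$ times. The resulting operator is
\[
\mathrm{Id}-\kappa s_m\,w\otimes\zeta,\qquad s_m=\sum_{j<m}(1-\kappa\zeta(w))^j .
\]
Since $0\le\kappa\zeta(w)\le\min\{1,\vartheta\}$, Bernoulli's inequality gives $s_m\ge m/2$. Since $m\eps\le2$, the total ratio $(1-\eps)^{2m}$ is at least $e^{-8}$. Step 1 therefore gives $\|w\|\,\|\zeta\|\le C\eps\vartheta$. By \eqref{eq:compare}, this means that
\[
|\Delta u|\,|\Delta y|\le C'\big(|\Delta u|^2+\langle\Delta u,\Delta y\rangle\big).
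\]
So $\psi+\frac12|\cdot|^2$ satisfies \eqref{eq:dmon}, and Lemma~\ref{lem:qr} gives $\psi\in\mathcal C^1\cap W^{2,2}_{\rm loc}$.

\smallskip
\emph{Step 3: elliptic points.} The Hessians of the mollifications of $\psi$ converge in $L^2_{\rm loc}$. By (C2), the Monge--Amp\`ere measure of $\psi$ therefore has density $\det D^2\psi$.

Let $A\in U$ be extreme and let $V$ be an open neighborhood of $u_A$. By Straszewicz's theorem, there is an exposed point $B$ with $u_B\in V$. Then $\psi-\langle y_B,\cdot\rangle$ has a strict minimum at $u_B$, so $\nabla\psi(V)$ contains a neighborhood of $y_B$. Hence $V$ contains a point where $\nabla\psi$ has a symmetric positive definite derivative. The corresponding point $A'\in U$ is elliptic, with
\begin{equation}\label{eq:metricA}
|v|_{A'}^2=D^2\psi(u_{A'})(v,v)/c_{A'} .
\end{equation}
This completes the proof.
\end{proof}

\begin{proposition}\label{prop:qc}
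The dual norm is strictly convex and of class $\mathcal C^1$ away from the origin. In the above coordinates around any $P\in\Sp$, the function $\psi$ satisfies \eqref{eq:dmon} near $0$.
\end{proposition}

\begin{proof}
We begin with an extreme point $P$. By Lemma~\ref{lem:W22}, all points of $U$ are regular. Let $A\in U$ be elliptic and let $B\in U$. Apply Proposition~\ref{prop:loops}(b), with $m=1$, to the loop of Lemma~\ref{lem:twoloop}, where $\delta<\eps<\frac12$. This gives $\kappa|w|_A|\zeta|_A\le1+r^{-2}\le5$. Letting $\eps\downarrow\delta$, we obtain
\begin{equation}\label{eq:wz}
|w|_A\,|\zeta|_A\le20\,\delta .
\end{equation}

Let $v_A\in\R^2$ be a unit vector at which $|\cdot|_A$ is smallest, and let $v_A^\perp$ be an orthogonal unit vector. We claim that the eccentricity $e_A:=|v_A^\perp|_A/|v_A|_A$ is bounded for elliptic $A$ near $P$. From \eqref{eq:wz} we get
\[
e_A\,|\langle w,v_A^\perp\rangle|\,|\zeta(v_A)|\le20\,\delta .
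\]
Suppose that $e_A\to+\infty$ along a sequence $A\to P$. We may assume that $v_A\to v$. Since $w$ and $\zeta$ depend continuously on $A$, every pair $(P,B)$ satisfies $w\in\R v$ or $\zeta(v)=0$. This contradicts (N) and proves the claim.

After shrinking $U$, inequality \eqref{eq:wz} and \eqref{eq:compare} give a constant $K\ge1$ such that
\begin{equation}\label{eq:dm2}
|\Delta u|\,|\Delta y|\le K\langle\Delta u,\Delta y\rangle
\end{equation}
for all elliptic $A\in U$ and all $B\in U$. By Lemma~\ref{lem:W22} and continuity, \eqref{eq:dm2} holds for all extreme $A\in U$.

Take $A=P$. As $\nabla\psi(0)=0$, we get $|u|\,|\nabla\psi(u)|\le K\langle u,\nabla\psi(u)\rangle$. Identify $\R^2$ with $\mathbb C$. This inequality shows that $\psi$ is nonincreasing along each spiral $t\mapsto e^{(i-K)t}u_0$, $t\ge0$. If $\psi(u_0)=0$ for some $u_0\ne0$, then $\psi$ vanishes on this spiral and on its convex hull. That hull is a neighborhood of $0$, which contradicts the extremality of $P$. So the unique supporting plane at $P$ meets the ball only at $P$.

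The intersection of the dual ball with any supporting plane contains an extreme point of the ball, and is therefore a singleton. Thus every point of $\Sp$ is extreme. The preceding arguments then apply at every $P\in\Sp$, and \eqref{eq:dm2} holds for all $A,B\in U$.
\end{proof}

\subsection{Loops with three vertices}\label{ss:three}

Fix any $P\in\Sp$ and keep the above coordinates, with $U$ so small that \eqref{eq:dm2} holds on $U$. By Proposition~\ref{prop:qc}, the map $\nabla\psi$ is continuous and injective, hence a homeomorphism onto an open set. Choose an open disc $\mathbb D$ in this set, centered at $0$, and put
\[
\varphi(y):=\|(y,1)\|\qquad(y\in\mathbb D).
\]
The norm of $E$ is differentiable at $\xi_A$, with gradient $A$. So $\nabla\varphi$ is the inverse of $\nabla\psi$. In particular, $\nabla\varphi$ is bounded and $\varphi$ satisfies \eqref{eq:dmon}.

Let $G\subset\mathbb D$ be the set of points $y$ at which $\nabla\varphi$ has a symmetric positive definite derivative $H_y$. By Lemma~\ref{lem:qr} and (C2), the set $G$ has full measure. If $y_A\in G$, then $A$ is elliptic and $D^2\psi(u_A)=H_{y_A}^{-1}$. For distinct points of $G$, define
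\[
\omega(x,x'):=\log\frac{H_{x'}(x'-x,x'-x)}{H_x(x'-x,x'-x)},\qquad
\Omega(x,x',x''):=\omega(x,x')+\omega(x',x'')+\omega(x'',x).
\]
The function $\omega$ is antisymmetric, and $\Omega$ vanishes on collinear triples.

\begin{lemma}\label{lem:triangle}
For distinct points $x_0,x_1,x_2\in G$,
\[
|\Omega(x_0,x_1,x_2)|\le C\,\max_{i,j}|x_i-x_j|\cdot\max_{i,j}|\nabla\varphi(x_i)-\nabla\varphi(x_j)| .
\]
\end{lemma}

\begin{proof}
Let $A_i\in U$ satisfy $y_{A_i}=x_i$, with indices taken modulo $3$. Let $\bar\delta\in(0,\frac18]$ be the largest of the three numbers $\delta$ attached to pairs of these points. With all ratios equal to $1-2\bar\delta$, the points $A_0,A_1,A_2,A_0$ form a loop, since $a_k(\xi_{A_j})\ge\bar\delta$.

The projection $L_k$ fixes the line $T_{A_k}\cap T_{A_{k+1}}$. This line is spanned by $v_k^\perp$, where $v_k=x_{k+1}-x_k$ and $\perp$ denotes rotation by a right angle. Hence $\|L_k\|\ge|v_k^\perp|_{A_k}/|v_k^\perp|_{A_{k+1}}$. By \eqref{eq:metricA},
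\[
|v^\perp|_{A_i}^2=\frac{H_{x_i}(v,v)}{c_{A_i}\det H_{x_i}} .
\]
The denominators cancel in the cyclic product. Proposition~\ref{prop:loops}(b), with $m=3$, then gives
\[
-\Omega(x_0,x_1,x_2)\le-6\log(1-2\bar\delta)\le24\,\bar\delta .
\]
Reversing the loop changes the sign of $\Omega$. We conclude by \eqref{eq:compare}.
\end{proof}

\begin{lemma}\label{lem:C21}
Near $0$, the function $\varphi$ is of class $\mathcal C^{2,1}$ and its Hessian is positive definite.
\end{lemma}

\begin{proof}
\emph{Step 1: thin triangles.} Fix $o\in G\setminus\{0\}$. Let $G_o$ be the set of $x\in G$ such that almost every point of the segment $[o,x]$ lies in $G$. By Fubini's theorem, $G_o$ has full measure. We claim that, for distinct $x,x'\in G_o$ close enough to $0$,
\begin{equation}\label{eq:thin}
|\Omega(o,x,x')|\le C_o\,|x-x'| .
\end{equation}
We may assume that $o,x,x'$ are not collinear. Put $s=|x-x'|$ and $N=8K/|o|$. Near $0$ we have $|x-o|\ge|o|/2$ and $Ns\le\frac1{10}$. We can therefore choose numbers
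\[
1=t_0=t_1>t_2>\dots>t_n=0,\qquad Ns\le t_i-t_{i+1}\le3Ns\quad(i\ge1),
\]
such that the points
\[
z_i=o+t_i(x'-o)\ \ (i\text{ even}),\qquad z_i=o+t_i(x-o)\ \ (i\text{ odd})
\]
all belong to $G$. For $i\le n-3$, the points $z_i,z_{i+2},o$ are collinear, and so
\[
\Omega(z_i,z_{i+1},o)=\Omega(z_i,z_{i+1},z_{i+2})-\Omega(z_{i+1},z_{i+2},o).
\]
Put $u_i=\nabla\varphi(z_i)$. Each triangle $z_iz_{i+1}z_{i+2}$ has diameter $O(s)$, so Lemma~\ref{lem:triangle} gives
\[
|\Omega(o,x,x')|\le\sum_{i\le n-2}|\Omega(z_i,z_{i+1},z_{i+2})|\le Cs\sum_{i<n}|u_{i+1}-u_i| .
\]
For $i\ge1$, the vector $z_{i+1}-z_i$ differs from $(t_i-t_{i+1})(o-x)$ by at most $s$. Its direction is thus within $\frac1{2K}$ of $e:=(o-x)/|o-x|$. By \eqref{eq:dmon}, it follows that
\[
|u_{i+1}-u_i|\le2K\langle u_{i+1}-u_i,e\rangle\qquad(i\ge1).
\]
The right-hand side telescopes and $\nabla\varphi$ is bounded. This proves \eqref{eq:thin}.

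\smallskip
\emph{Step 2: the Hessian is Lipschitz up to a scalar factor.} Choose $o_1,o_2,o_3\in G$ pairwise linearly independent. We work on the full measure subset $\bigcap_iG_{o_i}$ of a small disc around $0$. Since
\[
\Omega(o_i,x,x')=\omega(o_i,x)+\omega(x,x')-\omega(o_i,x'),
\]
estimate \eqref{eq:thin} shows that $x\mapsto\omega(o_i,x)-\omega(o_1,x)$ is Lipschitz. The terms of $\omega(o_i,x)$ involving $H_{o_i}$ are smooth in $x$. Put
\[
\lambda(x):=H_x(x-o_1,x-o_1),\qquad\Gamma_x:=H_x/\lambda(x).
\]
Then the three functions $x\mapsto\Gamma_x(x-o_i,x-o_i)$ are Lipschitz. A quadratic form on $\R^2$ is determined by its values at three pairwise independent vectors. Hence $\Gamma$ extends to a Lipschitz matrix field near $0$. It is uniformly positive definite, by the eigenvalue bound of Lemma~\ref{lem:qr} and the normalization $\Gamma_x(x-o_1,x-o_1)=1$.

\smallskip
\emph{Step 3: the scalar factor.} Since $\varphi\in W^{2,2}_{\rm loc}$, we have $\lambda\in L^2_{\rm loc}$, and the cofactor matrix $\cof H=\lambda\cof\Gamma$ is divergence free. That is,
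\[
\int\lambda\,\cof\Gamma:D\Psi=0
\]
for all compactly supported Lipschitz vector fields $\Psi$. Take $\Psi=\chi\,(\cof\Gamma)^{-1}v$, where $\chi$ is a test function and $v$ is a constant vector. We find that $\nabla\lambda=\lambda b$ in the sense of distributions, for a bounded vector field $b$. So the functions $\log(\lambda+\eps)$, $\eps>0$, are uniformly Lipschitz. As $\lambda>0$ a.e., the function $\log\lambda$ has a Lipschitz representative. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:euclid}
Every three-dimensional determining space is Euclidean.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:triangle} and~\ref{lem:C21}, near $0$ the quantity $|\Omega|$ is at most a constant times the squared diameter of the triangle. Let $x$ be a point near $0$ at which $H$ is differentiable and $D^3\varphi$ is symmetric. Almost every point has these properties. Put
\[
\tau(v):=\frac{D^3\varphi(x)(v,v,v)}{H_x(v,v)}\qquad(v\ne0).
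\]
For $v\ne v'$ and $s\to0$, we have $\omega(x+sv,x+sv')=s\,\tau(v'-v)+o(s)$. For linearly independent $v,v'$ this gives
\[
s\big(\tau(v)+\tau(v')-\tau(v+v')\big)+o(s)=\Omega(x,\,x+sv,\,x+sv+sv')=O(s^2).
\]
So $\tau$ is additive on independent vectors. Being homogeneous of degree one, it is linear. Thus $D^3\varphi(v,v,v)$ is divisible by $H(v,v)$ at almost every point.

To apply (C3) we need smoothness. By polarization,
\[
3\,\partial_{ijk}\varphi=\tau_iH_{jk}+\tau_jH_{ik}+\tau_kH_{ij}.
\]
Contracting with $H^{-1}$ gives $\tau=\frac34\nabla\log\det H$. So the Lipschitz matrix field $\Theta:=(\det H)^{-3/4}H$ satisfies $\partial_v\Theta(v,v)=0$ a.e., for all $v$. In coordinates,
\[
\partial_1\Theta_{11}=\partial_2\Theta_{22}=0,\qquad\partial_2\Theta_{11}=-2\,\partial_1\Theta_{12},\qquad\partial_1\Theta_{22}=-2\,\partial_2\Theta_{12}.
\]
Hence $\partial_1^2\Theta_{12}=\partial_2^2\Theta_{12}=0$ in the sense of distributions, and all entries of $\Theta$ are polynomials. It follows that $H=(\det\Theta)^{-3/2}\Theta$ is smooth. The divisibility then holds everywhere near $0$. By (C3), the graph of $\varphi$ near $0$ lies in a nondegenerate quadric.

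The projective transformation $(y,t)\mapsto(y,1)/t$ sends this graph onto a neighborhood of $\xi_P$ in the unit sphere of $E$. Every unit vector of $E$ is of the form $\xi_P$. So the unit sphere coincides near each of its points with a nondegenerate quadric. Two such quadrics that share an open piece are equal. By connectedness, the sphere lies in a single quadric, in which it is open and compact. It is therefore an ellipsoid, and by symmetry it is centered at the origin.
\end{proof}

\subsection{The characterization}

\begin{theorem}[Determination characterizes Hilbert spaces]\label{thm:hilbert}
Let $X$ be a Banach space with $\dim X\ge3$. The following are equivalent.
\begin{itemize}
\item[\rm(i).] The norm of $X$ comes from a scalar product.
\item[\rm(ii).] Any two proper convex lower semicontinuous functions $f,g$ on $X$ with $|\nabla f|=|\nabla g|$ and $\inf|\nabla f|=0$ are equal up to an additive constant.
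\item[\rm(iii).] Assertion {\rm(ii)} holds for convex Lipschitz functions.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:metric} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear.

Assume (iii), and let $Y$ be a three-dimensional subspace of $X^*$. Let $Q:X\to E:=X/Y_\perp$ be the quotient map. Its adjoint $Q^*$ is an isometry from $E^*$ onto $Y$. For a convex Lipschitz function $f$ on $E$ we have $\partial(f\circ Q)(x)=Q^*\partial f(Qx)$. By \eqref{eq:convexslope}, it follows that
\[
|\nabla(f\circ Q)|=|\nabla f|\circ Q .
\]
As $Q$ is onto, $E$ is determining. By Proposition~\ref{prop:euclid}, the space $E$ is Euclidean, and so is $Y$. Any two vectors of $X^*$ lie in such a subspace $Y$, so the parallelogram law holds in $X^*$. Hence $X^*$ is a Hilbert space, and so is $X$.
\end{proof}

\begin{remark}
(i). In the counterexamples, $0$ belongs to the closure of the range of both subdifferentials. So both functions have Crandall--Pazy direction $0$. Determination by the slope and the Crandall--Pazy direction therefore fails in every non-Hilbertian Banach space of dimension at least three. This includes $\ell_p^3$ and $L_p(0,1)$ for every $p\ne2$, however close $p$ is to $2$. By \cite{TZ}, such pairs cannot be bounded from below.

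\smallskip\noindent
(ii). The construction needs two-dimensional tangent planes. In a normed plane, $L$ is a scalar, and the determinant computation in Proposition~\ref{prop:loops} shows that it never exceeds $1$. We do not decide here whether \eqref{eq:question} holds in every normed plane.
\end{remark}

\end{document}
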